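\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\hd}{\hat d}
\newcommand{\rd}[1]{\lfloor #1\rfloor_i}

\title{Undirected Bidirectional Search is Instance-Optimal in Running Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan and T\v{e}tek proved that bidirectional Dijkstra makes the fewest possible queries, up to a constant factor, on every positively weighted multigraph. In running time, their guarantee loses a logarithmic factor.

We remove this factor for undirected graphs with integer weights on the word RAM. We give a deterministic bidirectional search whose \emph{running time} on every such input is at most a constant times the number of \emph{queries} that any correct randomized algorithm needs on that input. The main ingredient is a local version of Thorup's linear-time algorithm: without preprocessing, it computes every ball around the source in time linear in the volume of that ball.

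For simple directed graphs with randomly ordered incidence lists, we show that every algorithm is a factor $\Omega(m/n)$ away from instance optimality, at every density. This is tight, and was previously known only for $m=O(n^{3/2})$.
\end{abstract}

\section{Introduction}

Bidirectional search finds a shortest $st$-path by growing one ball around $s$ and another around $t$. It often finishes after seeing a tiny part of the graph. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan and T\v{e}tek~\cite{HHRTT} showed that no algorithm can see much less. On multigraphs with positive weights, a suitable version of bidirectional Dijkstra is \emph{instance-optimal}: on each input, it makes at most a constant times as many queries as any correct algorithm, including one designed for that input.

This guarantee counts only accesses to the graph. The algorithm also maintains two priority queues, so its running time is known to be optimal only up to a factor $O(\log n)$. Integer priority queues reduce this factor, but none is known to make it constant. In this paper, we make it constant for undirected graphs. We also determine the best possible ratio on simple directed graphs in the range left open by Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY}.

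\begin{theorem}[Informal summary of Theorems~\ref{thm:main} and~\ref{thm:directed} and Corollary~\ref{cor:simple}]
On undirected multigraphs with positive word-size integer weights, the shortest $st$-path problem has a deterministic algorithm that is instance-optimal in running time. The same holds on simple undirected graphs with randomly ordered incidence lists. On simple directed graphs with randomly ordered lists, the best possible ratio in queries is $\Theta(\lceil m/n\rceil)$ for all $m$.
\end{theorem}

We make three comments on the first statement.

First, the benchmark is that of~\cite{HHRTT}. The competitor may be randomized, may know the input in advance, and pays nothing for computation. It only has to be correct on all inputs. Thus \emph{finding} a shortest path takes asymptotically no more time than \emph{reading} enough of the graph to verify its length.

Second, the result does not follow by substituting Thorup's linear-time algorithm~\cite{Tho99} for Dijkstra's. That algorithm begins by building a hierarchy from a minimum spanning tree of the whole graph, whereas we may have time for only a few edges. We have to discover the structure of the graph during the search, without knowing at which radius the search will stop. Theorem~\ref{thm:local} shows how to do this. It contains Thorup's linear time bound as the special case in which the ball is the whole graph.

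Third, the running-time result does not cover directed graphs or real weights. Every input can be solved with $O(m+1)$ queries, so either extension would give a linear-time shortest $st$-path algorithm in the respective setting. We know of no such algorithm.

\section{Related work}

\subsection*{Instance optimality of bidirectional search}
Besides the result above, Haeupler et al.~\cite{HHRTT} show that if the permitted weights have a positive minimum, then no ratio $o(\Delta)$ is possible, where $\Delta$ is the maximum degree. For unweighted graphs they achieve $O(\Delta)$, also in time. Our Lemma~\ref{lem:lower} is their edge-swapping argument, restated in terms of volumes.

Bertram et al.~\cite{BJTWY} and Po\v{z}ar~\cite{Poz} study the query complexity on simple graphs. Bertram et al.\ prove that bidirectional Dijkstra is instance-optimal on simple undirected graphs in the \emph{order-oblivious} model, where vertex names and list orders are random. On simple directed graphs they bound its ratio by $O(\lceil m/n\rceil)$ and by $O(\lceil\Delta^2/n\rceil)$. In the order-oblivious model, they show that no algorithm beats the first bound when $m=O(n^{3/2})$. We show that no algorithm beats either bound, for any $m$ and $\Delta$.

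\subsection*{Shortest paths without sorting}
Priority queues for the word RAM improve the time ratio of~\cite{HHRTT} to $O(\log\log n)$~\cite{Tho04}, or to $O(\sqrt{\log\log n})$ in expectation~\cite{HT,Tho07}. These are the best earlier bounds that we know. A constant-time priority queue would sort integers in linear time, so we avoid sorting instead.

Several of our tools are borrowed. The observation that labels need only be ordered up to the weight of the lightest relevant edge is due to Dinitz~\cite{Din}. Thorup~\cite{Tho99} applied it at all scales, and we use his geometric sum to count buckets. Growing a tree until it is large or meets an earlier tree comes from the spanning tree algorithms of Fredman and Tarjan~\cite{FT} and Fredman and Willard~\cite{FW}. Charging heap operations to groups of vertices that are explored ahead of time resembles Frederickson's selection algorithm for heap-ordered trees~\cite{Fre}. Small local searches also drive recent algorithms for real weights~\cite{DMSY23,DMMSY,DMSY26}; see~\cite{KR,GH} for further progress in that model. What we add is a way to build the bucket structure during the search, together with a bound on the work done outside the current ball.

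\section{Preliminaries}

\paragraph{Queries.}
We use the incidence-list model of~\cite{HHRTT}. Vertices are named $1,\dots,n$. A query returns either the degree of a vertex, or the $j$th edge in its list with its other end and its weight $\ell$ (or null if there is no such edge). A loop occupies two positions of its list. A query \emph{reveals} an edge if it returns that edge, from either end. Graphs are undirected multigraphs until Section~\ref{sec:directed}.

Given $s\ne t$, the task is to report the distance $d(s,t)$ and, if it is finite, a shortest path. Our lower bounds apply already to the distance. An algorithm is \emph{correct} if it succeeds with probability at least $0.9$ on every input with positive weights. Let $Q(G,s,t)$ be the infimum, over correct algorithms, of the expected number of queries on $(G,s,t)$. Every correct algorithm takes time $\Omega(1+Q(G,s,t))$, so an algorithm that attains this bound is instance-optimal in time. We write
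\[
\vol_s(R)=\sum_{v:\ d(s,v)\le R}\deg(v).
\]

\paragraph{The machine.}
Our algorithm runs on a word RAM with multiplication. Vertex names, degrees and weights fit in a word, and weights are positive integers. After increasing the word length $w$ by a constant factor, we may assume that $w\geq 2$ is a power of two and that $n$, $m$ and twice the total weight are less than $2^w$. All our numbers have $O(w)$ bits. As usual, $O(1)$ constants that depend only on $w$ are part of the program. The table of vertex records is initialized lazily, at constant cost per access~\cite[Exercise~2.12]{AHU}.

\paragraph{Data structures.}
We use two deterministic data structures.
\begin{itemize}
\item A set of $w^{O(1)}$ integers of $O(w)$ bits supports insertion, deletion, search and minimum in constant time~\cite{PT}. We call it a \emph{small heap}. Equal keys are told apart by appending an identifier.
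\item A Fibonacci heap~\cite{FT} supports insertion, minimum and decrease-key in constant amortized time. Deleting the minimum takes logarithmic amortized time, which for us is $O(w)$.
\end{itemize}

\section{Warm-up: What Every Algorithm Must Read}

We first identify the quantity that our running time has to match.

\begin{lemma}\label{lem:lower}
Let $G$ have positive integer weights, and let $a,b\ge0$ be integers with $a+b<d(s,t)$. Every correct algorithm makes at least $\frac18\min\{\vol_s(a),\vol_t(b)\}$ expected queries on $(G,s,t)$. It suffices that the algorithm is correct whenever the weights are positive multiples of $\frac12$. If $a+b+1<d(s,t)$, it suffices that it is correct on positive integer weights.
\end{lemma}

\begin{proof}
The balls $X=\{u:d(s,u)\le a\}$ and $Y=\{v:d(v,t)\le b\}$ are disjoint. At least $\vol_s(a)/2$ edges touch $X$, and at least $\vol_t(b)/2$ touch $Y$. Suppose that an algorithm makes fewer queries than claimed. Then there are an edge $e=uu'$ touching $X$ and an edge $f=vv'$ touching $Y$, each revealed with probability less than $1/4$. Name their ends so that $d(s,u)\le d(s,u')$ and $d(v,t)\le d(v',t)$. Then $u\in X$ and $v\in Y$.

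Let $\varepsilon=\frac12$, or $\varepsilon=1$ for the last statement, so that $a+\varepsilon+b<d(s,t)$. If $e=f$, this edge joins $u$ to $v$, and we form $G'$ by giving it weight $\varepsilon$. Otherwise we replace $e$ and $f$ by an edge $uv$ of weight $\varepsilon$ and an edge $u'v'$ of weight $1$, using the four vacated list positions.

A shortest $su$-path in $G$ avoids $e$, since $u'$ is no closer to $s$ than $u$. It avoids $f$, since it stays in $X$. Likewise a shortest $vt$-path avoids both edges. Hence $d_{G'}(s,t)\le a+\varepsilon+b<d_G(s,t)$.

Run the algorithm on $G$ and $G'$ with the same random bits. The degrees agree, so with probability more than $1/2$ the two runs are identical. One of their answers is then wrong. But the two error probabilities sum to at most $0.2$, a contradiction.
\end{proof}

\section{Instance Optimality in Time}

\begin{theorem}\label{thm:main}
There is a deterministic word-RAM algorithm that solves the shortest $st$-path problem on every undirected multigraph $G$ with positive integer weights in time $O(1+Q(G,s,t))$.
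\end{theorem}

The algorithm runs two copies of the following search. We write $d(v)=d(s,v)$. As in Dijkstra's algorithm, each vertex has a \emph{label} $\hd(v)$, which is the length of the shortest walk to $v$ found so far. Initially $\hd(s)=0$ and all other labels are infinite. To \emph{close} a vertex is to relax all its edges, and each vertex is closed at most once.

\begin{theorem}[Local search]\label{thm:local}
There is a deterministic algorithm that maintains labels and a nondecreasing \emph{clock} $T\in\{0,1,\dots,\infty\}$, initially $0$, with the following properties.
\begin{enumerate}[(a)]
\item At every moment, each vertex $v$ with $d(v)<T$ has been closed, with label $d(v)$.
\item For every integer $R\ge0$, the clock exceeds $R$ after $O(1+\vol_s(R))$ steps.
\end{enumerate}
\end{theorem}

Here is the idea. If all edges leaving a set of vertices weigh at least $2^i$, then we need to schedule that set only with precision $2^i$. This takes constant time if the scheduled time is within $w^{O(1)}2^i$ of the clock, because there are only $w^{O(1)}$ such times over all $i$. To find such a set around a vertex with label $x$, we follow edges of weight up to about $(x-T)/w^2$. If the set remains small, it can be scheduled in constant time. If it becomes large, it can pay for operations on a Fibonacci heap.

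The danger is that this exploration leaves the ball of radius $R$. We therefore explore in rationed portions. Each portion that leaves the ball, except the last one of its batch, halves the gap between the clock and $R$. That can happen only $w$ times.

We may assume $\deg(s)\ge1$. Put
\[
k=w^2,\qquad g=6k(w+1),\qquad \size(v)=\min\{\deg(v),k\}.
\]
The size of a set of vertices is the sum of their sizes. Let $\rd{x}$ be the largest multiple of $2^i$ that is at most $x$.

\subsection{Blocks and clusters}

The search gradually \emph{places} vertices into disjoint \emph{blocks}, and groups the blocks into \emph{clusters}. A block never changes. A cluster can gain blocks, but clusters never merge.

\paragraph{Procedure $\textsc{Grow}(v,x)$.}
The input is an unplaced vertex $v$ and an integer $x<2^w$ with $x\ge d(v)$ and $x\ge T$. Let $h=\lfloor\log_2(1+(x-T)/k)\rfloor$. Then $0\le h<w$ and
\begin{equation}\label{eq:h}
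(2^h-1)k\le x-T<2^{h+1}k .
\end{equation}
We run Prim's algorithm from $v_1=v$. For $j=1,2,\dots$, let $A_j=\{v_1,\dots,v_j\}$ and do the following.
\begin{enumerate}[(G1)]
\item If $\size(A_j)\ge k$, set $\lambda_j=0$ and stop.
\item Read the edges of $v_j$, and let $e_j$ be a lightest edge leaving $A_j$. If there is none, or if $\ell(e_j)\ge2^h$, set $\lambda_j=h$ and stop.
\item Set $\lambda_j=\lfloor\log_2\ell(e_j)\rfloor$. If the other end of $e_j$ was placed by an earlier call, stop. Otherwise call that end $v_{j+1}$ and continue.
\end{enumerate}
Let $p$ be the last index. Then $p\le k$ and $\size(A_p)<2k$. Fewer than $k$ list entries are read, so with a small heap the procedure takes time $O(\size(A_p))$.

The \emph{level} of $v_j$ is $\max\{\lambda_j,\dots,\lambda_p\}$. The maximal runs of equal level in $v_1,\dots,v_p$ become new blocks. The \emph{parent} of each new block except the last is the next block. There are two cases for the last block.
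\begin{itemize}
\item If we stopped in (G3), its parent is the block containing the other end of $e_p$. All new blocks join the cluster of that parent.
\item Otherwise it has no parent. The new blocks form a new cluster $Z$, with \emph{root} $v_p$ and \emph{bound} $\beta(Z)=x+k2^h$.
\end{itemize}
A block $B$ of level $i$ has \emph{radius} $r(B)=|B|\,2^{i+1}+r(\text{parent of }B)$, where a missing parent contributes $0$.

\begin{lemma}\label{lem:blocks}
Let $B$ be a block of level $i$ in a cluster $Z$.
\begin{enumerate}[(i)]
\item Every edge leaving $B$ has weight at least $2^i$.
\item The parent of $B$, if any, has level at most $i$. Every vertex of $B$ is within distance $r(B)$ of the root of $Z$, and has distance at most $\beta(Z)+r(B)$ from $s$.
\item If $B$ contains a vertex of degree at least $k$, then $i=0$.
\item Every vertex placed by $\textsc{Grow}(v,x)$ at clock $T$ has distance at most $2x-T$ from $s$.
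\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\le p$, all edges leaving $A_j$ weigh at least $2^{\lambda_j}$. In case (G1) this holds because weights are at least $1$. Write $B=\{v_a,\dots,v_b\}$. Maximality of the run gives $\lambda_b=i$, and $\lambda_{a-1}\ge i+1$ if $a>1$. An edge leaving $B$ leaves $A_b$ or $A_{a-1}$, which proves (i).

Consider $e_j$ for $a\le j<b$, and also $e_b$ if $B$ has a parent. Each of these edges weighs less than $2^{i+1}$ and ends outside $A_j$. It cannot start in $A_{a-1}$, whose leaving edges are heavier, so it starts in $B$. Thus every vertex of $B$ reaches the parent of $B$, or the root if there is no parent, along at most $|B|$ edges lighter than $2^{i+1}$. By induction it is within $r(B)$ of the root. Levels do not increase along $v_1,\dots,v_p$. In case (G3), the edge $e_p$ leaves the parent of the last block, so (i) bounds the level of that parent by $\lambda_p$.

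All edges followed by Prim's algorithm weigh at most $2^h-1$, so $d(v_j)\le x+k(2^h-1)$. Hence the root has distance at most $\beta(Z)$ from $s$, which completes (ii). Together with~\eqref{eq:h}, the same inequality gives (iv). Finally, a vertex of degree at least $k$ triggers (G1) at once, which gives (iii).
\end{proof}

\subsection{The search}

Work is scheduled by three kinds of objects: one \emph{buffer}, some \emph{batches}, and some \emph{calendars}. Each may hold a \emph{timer}, which is an integer. The main loop finds the smallest timer $\tau$, sets $T\gets\max\{T,\tau\}$, and \emph{fires} its owner. If there is no timer, it sets $T\gets\infty$ and stops.

\paragraph{The buffer and the batches.}
These look after unplaced vertices. Whenever an unplaced vertex $v$ receives a new label $x$, we put the \emph{ticket} $(x,v)$ into the buffer. This includes the initial ticket $(0,s)$. The buffer is a small heap ordered by $x$. When it holds $g$ tickets it becomes a batch, and an empty buffer replaces it. The timer of the buffer, or of a batch, is its smallest $x$; it is unset if there are no tickets.

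To \emph{use} a ticket $(x,v)$ is to remove it and call $\textsc{Grow}(v,x)$ if $v$ is still unplaced.
\begin{itemize}
\item When the buffer fires, it uses its smallest ticket.
\item When a batch fires, it uses its tickets in increasing order, until it is empty or the vertices placed in this firing have total size at least $k$.
\end{itemize}

\paragraph{Calendars.}
These look after placed vertices. Each block keeps a small heap of its unclosed vertices with finite labels. For each cluster $Z$ and each level $i$ occurring in it, a calendar $C=(Z,i)$ owns the level-$i$ blocks of $Z$. A cluster finds its calendars through a small heap keyed by level. Let $\rho(C)$ be the largest radius of a block of $C$.

A calendar is created with its first block $B$, and its timer is then set to $\rd{\beta(Z)+r(B)}$. It is \emph{asleep}, and keeps a waiting list, until it first fires. From then on it is \emph{awake}. It has a starting time $y_C$, and one \emph{bucket} (a list of vertices) for each multiple of $2^i$ in the interval
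\begin{equation}\label{eq:window}
\bigl[\,y_C,\ y_C+2^i+2\rho(C)\,\bigr).
\end{equation}
The buckets form an array, which is extended by doubling when $\rho(C)$ grows.

After a call of \textsc{Grow}, we add the new blocks to their calendars and then \emph{post} each newly placed vertex that has a finite label. We also post a placed vertex whenever its label decreases. Posting a vertex $v$ of a level-$i$ calendar $C$ means the following.
\begin{enumerate}[(P1)]
\item Insert $v$ into the heap of its block with key $\hd(v)$, or update its key.
\item If $C$ is asleep, append $v$ to the waiting list. Lower the timer to $\rd{\hd(v)}$ if that is smaller.
\item If $C$ is awake, add $v$ to bucket $\rd{\hd(v)}$ if this bucket exists. Set the timer to $\rd{T}$.
\end{enumerate}
When a level-$i$ calendar $C$ fires, let $y=\rd{T}$ and do the following.
\begin{enumerate}[(F1)]
\item If $C$ is asleep, wake it with $y_C=y$. Move each waiting vertex $v$ to bucket $\rd{\hd(v)}$, dropping it if there is no such bucket.
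\item Set the timer to $y+2^i$ if that bucket exists, and unset it otherwise.
\item Until bucket $y$ is empty, remove a vertex from it and process its block as follows: while the heap of the block has a key less than $y+2^i$, extract a vertex of smallest key and close it.
\end{enumerate}

We describe how the timers are stored in Lemma~\ref{lem:timers}.

\subsection{Analysis of the search}

\begin{lemma}\label{lem:correct}
The following invariants hold between firings.
\begin{enumerate}[(I1)]
\item Closed vertices have exact labels. Every unclosed vertex $v$ has $d(v)\ge T$.
\item Every ticket $(x,v)$ has $x\ge T$. Every timer of a level-$i$ calendar exceeds $T-2^i$.
\item Let $v$ be unclosed with $\hd(v)=d(v)<\infty$. If $v$ is unplaced, the ticket $(d(v),v)$ is present. Otherwise $v$ is in the waiting list or in bucket $\rd{d(v)}$ of its calendar, whose timer is set and is at most $d(v)$.
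\end{enumerate}
In particular, Theorem~\ref{thm:local}(a) holds.
\end{lemma}

\begin{proof}
The invariants hold initially. We check each way in which they could fail.

\emph{Advancing the clock.} If some reachable vertex is unclosed, take one of smallest distance. It is $s$ or has a closed predecessor on a shortest path, so its label is exact. By (I3), some timer is at most its distance. The new clock value therefore respects (I1). It respects (I2) because the clock only advances to the smallest timer.

\emph{Closing a vertex.} Suppose that (F3) extracts $v$ from a block $B$, so $\hd(v)<T+2^i$. Let $u$ be the first unclosed vertex on a shortest $sv$-path. Then $\hd(u)=d(u)\ge T$. If $u\notin B$, the rest of the path enters $B$, and Lemma~\ref{lem:blocks}(i) gives $d(v)\ge T+2^i>\hd(v)$, which is impossible. So $u\in B$, and $\hd(v)\le\hd(u)\le d(v)$. Thus $v$ has an exact label, and it is never posted again.

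\emph{Setting a timer or creating a ticket.} Labels of unclosed vertices are at least $T$ by (I1). So is $\beta(Z)+r(B)$ for a new block $B$, by Lemma~\ref{lem:blocks}(ii). Hence (I2) is preserved. It follows that the buffer or a batch fires with $T$ equal to its timer, and a level-$i$ calendar fires with $\rd T$ equal to its timer.

\emph{Maintaining} (I3). When a ticket is used, its vertex is already placed or becomes placed. Every placed vertex is posted with each finite label that it holds from then on. It remains to see that calendars do not lose exact labels.

The timer of a sleeping calendar $C$ always equals $\rd{\xi}$ for some $\xi\ge d(u)$ with $u$ in $C$. Thus $d(u)<y_C+2^i$ for some $u$ in $C$. Any other vertex of $C$, including one added later, is within $2\rho(C)$ of $u$ through the root. So after waking, every unclosed vertex $v$ of $C$ satisfies
\[
y_C\le T\le d(v)<y_C+2^i+2\rho(C).
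\]
Hence all buckets from $\rd T$ to $\rd{d(v)}$ exist. In particular, (P3) and (F1) never drop a vertex whose label is exact, and the timer set in (P3) names an existing bucket.

Consider an unclosed vertex $v$ with an exact label when $C$ fires. If $d(v)<y+2^i$, then $v$ is in bucket $y$, and (F3) closes it. Otherwise bucket $y+2^i$ exists, and (F2) sets the timer to at most $d(v)$. A post sets the timer of an awake calendar to $\rd T$, which is also small enough. This proves (I3).

The clock changes only between firings, so (I1) gives Theorem~\ref{thm:local}(a) at every moment.
\end{proof}

We store the timers in three places. The timer of the buffer is read directly. A Fibonacci heap holds the timers of batches, and of those sleeping calendars whose cluster had size at least $k$ when the calendar was created (counting the blocks just added). It needs only insertion, decrease-key and deletion of the minimum. All remaining timers are called \emph{near}.

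\begin{lemma}\label{lem:timers}
At any moment the near timers take $O(wk)$ distinct values. Hence they can be set, changed, removed and searched for their minimum in constant time.
\end{lemma}

\begin{proof}
We show that a near timer of level $i$ lies in $(T-2^i,\,T+5k2^i]$. It is a multiple of $2^i$, and there are $w$ levels, so this suffices. We then keep the distinct values in a small heap, each with a doubly linked list of its owners.

The lower bound is (I2). The timer of an awake calendar is at most $T+2^i$. Now consider a calendar $(Z,i)$ created, with block $B$, while $\size(Z)<k$. The call of \textsc{Grow} that founded $Z$ must have stopped in (G2), so its last block has level $h$. Lemma~\ref{lem:blocks}(ii) gives $i\ge h$ and $r(B)<k2^{i+1}$. If that call was made at clock $T_0\le T$, then~\eqref{eq:h} gives $\beta(Z)<T_0+3k2^h$. The initial timer is therefore below $T+5k2^i$. While the calendar sleeps, its timer can only decrease and the clock can only increase.
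\end{proof}

Now fix $R$, and consider any finite initial sequence of firings at which $T\le R$. Let $S$ be the total degree of the vertices closed in these firings, and let $N$ be the total size of the vertices placed. The next lemma is the reason that the search is local.

\begin{lemma}\label{lem:local}
Both $S$ and $N$ are at most $2\vol_s(R)+1$.
\end{lemma}

\begin{proof}
Call a vertex \emph{far} if its distance from $s$ is finite and exceeds $R$. Let $F$ be the total size of the far vertices placed. We claim that $F\le(S+1)/2$. We may assume $R<2^w$, since otherwise no vertex is far.

The buffer uses a ticket only when $x=T$. By Lemma~\ref{lem:blocks}(iv), it places no far vertex.

Consider one batch, and let it fire at clock values $T_1\le\dots\le T_f\le R$. For $j<f$, the tickets used in the $j$th firing have $x\le T_{j+1}$, since $T_{j+1}$ is the smallest ticket left afterwards. If this firing places a far vertex, Lemma~\ref{lem:blocks}(iv) gives $R<2T_{j+1}-T_j$, that is,
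\[
R-T_{j+1}<\tfrac12(R-T_j).
\]
The integers $R-T_j$ are nonnegative, nonincreasing and less than $2^w$, so this happens for at most $w$ indices $j<f$. Including the last firing, at most $w+1$ firings of the batch place a far vertex. Each firing places vertices of total size less than $3k$.

At most $S+1$ tickets are created, so there are at most $(S+1)/g$ batches. Therefore
\[
F\le 3k(w+1)\,\frac{S+1}{g}=\frac{S+1}{2}.
\]

A vertex of degree at least $k$ has level $0$, so it is closed only when its label is at most $T\le R$. Thus every far vertex that is closed has degree equal to its size. It follows that $S\le\vol_s(R)+F$, and so $S\le2\vol_s(R)+1$. Finally, $N\le\vol_s(R)+F\le2\vol_s(R)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (a) is in Lemma~\ref{lem:correct}. For (b), it suffices by Lemma~\ref{lem:local} to bound the time of the firings considered there by $O(1+S+N)$. This bounds their number as well, so the clock does eventually exceed $R$.

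\emph{Vertices and tickets.} The calls of \textsc{Grow} cost $O(N)$. There are $S$ relaxations, at most $S+1$ tickets and at most $S+N$ posts. Each accounts for a constant number of operations on lists and small heaps, and for a constant number of timer updates. Every firing of the buffer removes a ticket.

\emph{Buckets.} By Lemma~\ref{lem:blocks}(ii), a calendar $(Z,i)$ satisfies
\[
\rho(Z,i)\le\sum_{j\le i}\ \sum_{B\in Z\text{ of level }j}|B|\,2^{j+1}.
\]
Hence $\sum_i\rho(Z,i)/2^i$ is at most four times the number of vertices of $Z$. By~\eqref{eq:window}, a calendar has at most $2+2\rho(Z,i)/2^i$ buckets. There are at most $N$ calendars, so there are at most $10N$ buckets in total. This pays for the arrays. Every firing of a calendar is either its first firing at that bucket or follows a post that reset its timer. Thus calendars fire $O(S+N)$ times.

\emph{The Fibonacci heap.} Every firing of a batch either empties it or places vertices of total size at least $k$. So batches fire at most $(S+1)/g+N/k$ times. At most $N/k$ clusters reach size $k$. Each has at most $w$ calendars, and each calendar leaves the Fibonacci heap at most once. The deletions therefore cost
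\[
O(w)\cdot\left(\frac{S+1}{g}+\frac Nk+\frac{wN}{k}\right)=O(1+S+N).
\]
All other timer operations take constant amortized time.
\end{proof}

\subsection{Running two searches}

We run the local search from $s$ and from $t$, alternating single machine steps. Their labels are $\hd_s,\hd_t$ and their clocks are $T_s,T_t$. We maintain
\[
\mu=\min_v\bigl(\hd_s(v)+\hd_t(v)\bigr)
\]
and a vertex attaining it. A label change, together with the updates of $\mu$ and of a predecessor pointer, counts as one step. After every step we apply Pohl's stopping rule~\cite{Pohl}: we stop if $T_s+T_t\ge\mu$. We then report $\mu$ and, if it is finite, the path given by the predecessor pointers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness.} We always have $\mu\ge d(s,t)$. We claim that
\begin{equation}\label{eq:stop}
T_s+T_t\ge d(s,t)\quad\Longrightarrow\quad\mu=d(s,t).
\end{equation}
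This is clear if $d(s,t)=\infty$. Otherwise take a shortest $st$-path. Let $v$ be its first vertex with $d(s,v)\ge T_s$, or let $v=t$ if there is none. Either $v=s$ or the predecessor of $v$ is closed in the search from $s$. So $\hd_s(v)=d(s,v)$. If $v\ne t$, then $d(v,t)\le d(s,t)-T_s\le T_t$, and the successor of $v$ is closed in the search from $t$. In either case $\hd_t(v)=d(v,t)$, which proves~\eqref{eq:stop}. When we stop, $T_s+T_t\ge\mu\ge d(s,t)$, so the answer is correct.

\textbf{Instance optimality.} By~\eqref{eq:stop}, the algorithm stops as soon as $T_s+T_t\ge d(s,t)$. Let $a$ and $b$ be the two clock values just before its last step. Then $a+b<d(s,t)$. By Theorem~\ref{thm:local}(b), the searches have made $O(1+\vol_s(a))$ and $O(1+\vol_t(b))$ steps, respectively. These two step counts differ by at most one. The total time, including the output of the path, is therefore
\begin{equation}\label{eq:time}
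O\bigl(1+\min\{\vol_s(a),\vol_t(b)\}\bigr).
\end{equation}
By Lemma~\ref{lem:lower}, this is $O(1+Q(G,s,t))$.
\end{proof}

\subsection{Remarks on the model}

\paragraph{Precision of the weights.}
As in~\cite{HHRTT}, the competitor must be correct on weights smaller than those of the instance. Lemma~\ref{lem:lower} shows that one spare bit of precision is enough. Without it, a constant ratio is impossible by the $\Omega(\Delta)$ bound of~\cite{HHRTT}. Our algorithm matches that bound in running time for all integer weights.

\begin{corollary}
Against algorithms that are required to be correct only on positive integer weights, the algorithm of Theorem~\ref{thm:main} is instance-optimal in time up to a factor $O(\Delta)$.
\end{corollary}

\begin{proof}
Take $a,b$ as in~\eqref{eq:time}. If $a=0$, then $\vol_s(a)\le\Delta$. Otherwise every vertex at distance $a$ has a neighbor at distance at most $a-1$, so $\vol_s(a)\le(\Delta+1)\vol_s(a-1)$. Apply the last statement of Lemma~\ref{lem:lower} to $a-1$ and $b$.
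\end{proof}

\paragraph{Simple graphs.}
Bidirectional Dijkstra is correct on multigraphs, so it makes at least $Q(G,s,t)$ queries. Our running time is thus at most a constant times its query count, for every naming of the vertices and ordering of the lists. Bertram et al.~\cite{BJTWY} prove that on simple undirected graphs this query count is optimal up to $O(1)$ in the order-oblivious model, and up to $O(\min\{\lceil m/n\rceil,n^{1/3}\})$ for a fixed order. In these results the competitor needs to be correct only on simple graphs with positive weights.

\begin{corollary}\label{cor:simple}
On simple undirected graphs with positive integer weights, the algorithm of Theorem~\ref{thm:main} is instance-optimal in time in the order-oblivious model. For a fixed order, its ratio in time is $O(\min\{\lceil m/n\rceil,n^{1/3}\})$.
\end{corollary}

\section{Lower Bound for Simple Directed Graphs}\label{sec:directed}

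In this section the inputs are simple directed graphs with positive weights. Each vertex has an in-list and an out-list, and both degrees can be queried. We use the order-oblivious model of~\cite{BJTWY}. An algorithm must be correct for every naming and ordering. Its cost on a graph is its expected number of queries under a uniformly random naming and ordering.

\begin{theorem}\label{thm:directed}
For all $n\le m\le n^2$, every correct algorithm has instance-optimality ratio $\Omega(m/n)$ on graphs with $n$ vertices and at most $m$ edges. For all $\Delta\le n$, it has ratio $\Omega(\lceil\Delta^2/n\rceil)$ on graphs with $n$ vertices and in- and out-degrees at most $\Delta$.
\end{theorem}

Both bounds match the upper bounds for bidirectional Dijkstra in~\cite{BJTWY}. As in that paper, the competitor profits from reading all degrees. In our instances the degrees prove that there is at most one edge between two sets, but do not help to locate it.

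\begin{proof}
\textbf{The instances.} Let $1\le q\le p$ with $p\ge2$ and $8p+2\le n$. Besides $s$ and $t$, take disjoint sets $U,V$ of size $2p$ and $X,Y$ of size $2q$. The remaining vertices are isolated. Fix $x_0\in X$ and $y_0\in Y$. Our family consists of all simple graphs with the following edges.
\begin{itemize}
\item There is an edge of weight $j$ from $s$ to the $j$th vertex of $U$, and an edge from every vertex of $V$ to $t$.
\item All $4q^2$ edges from $Y$ to $X$ are present.
\item There is exactly one edge from $U$ to $V$, called the \emph{bridge}. Its weight is $1$ or $2$.
\item The other edges go from $U$ to $X$ or from $Y$ to $V$. Each vertex of $U$ has out-degree $q$ and each vertex of $V$ has in-degree $q$, counting the bridge. Each $x\in X$ has $p$ in-neighbors in $U$, except that $x_0$ has $p-1$. Each $y\in Y$ has $p$ out-neighbors in $V$, except that $y_0$ has $p-1$.
\end{itemize}
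Unspecified weights are $1$. The family is nonempty: take biregular graphs from $U$ to $X$ and from $Y$ to $V$, delete edges $ux_0$ and $y_0v$, and add $uv$. All members have the same degrees, all at most $3p$, and at most $12pq$ edges. The only $st$-path goes through the bridge.

\textbf{Each instance can be verified with $O(n)$ queries.} The competitor knows the weight $j$ of the edge from $s$ to the tail of the bridge. On an arbitrary input, it reads all degrees, the out-list of $s$ and the in-list of $t$. It defines $U$ and $V$ from these lists. It defines $X$ as the set of non-isolated vertices other than $t$ with out-degree $0$, and $Y$ as the set of vertices outside $\{s\}\cup U\cup V$ with positive out-degree. It checks that $\{s\},\{t\},U,V,X,Y$ are disjoint, that all vertices of $V$ have out-degree $1$, and that
\begin{equation}\label{eq:degrees}
\sum_{u\in U}\operatorname{outdeg}(u)-\sum_{x\in X}\operatorname{indeg}(x)+|X||Y|=1 .
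\end{equation}
It then reads the out-list of a vertex $u^*$ with $\ell(su^*)=j$ and looks for an edge $u^*v^*$ into $V$. If all this succeeds, it reports the path $s,u^*,v^*,t$. Otherwise it runs Dijkstra's algorithm.

Suppose that the checks succeed. All edges into $X$ come from $U$ or $Y$. Since the graph is simple, at most $|X||Y|$ come from $Y$. By~\eqref{eq:degrees}, at most one edge with tail in $U$ ends outside $X$, and this is $u^*v^*$. Vertices of $X$ have no out-edges, so the reported path is the only $st$-path. The competitor is therefore always correct. On its own instance the checks succeed, and it makes $O(n)$ queries.

\textbf{Every algorithm needs $\Omega(pq)$ queries on some instance.} Fix the vertex names, and choose a uniformly random member of the family with uniformly random list orders. Consider a deterministic algorithm making at most $pq/16$ queries. Fix a history in which the bridge has not been revealed. Let $\mathcal I$ be the set of ordered inputs consistent with this history; they are equally likely.

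Suppose that the next query asks for position $\pi$ in the out-list of some $u^*\in U$. Consider an input of $\mathcal I$ that has the bridge $u^*v^*$ at $\pi$. In it, $u^*$ has $q+1$ non-neighbors in $X$. These receive at least $(q+1)(p-1)\ge pq/2$ edges from $U$, of which at least $pq/4$ are unrevealed.

For any such unrevealed edge $ux$, replace $u^*v^*$ and $ux$ by $u^*x$ and $uv^*$. Use the vacated list positions, give $u^*x$ weight $1$, and give $uv^*$ the weight of the old bridge. The result is simple and has the same degrees, and no revealed entry has changed. So it lies in $\mathcal I$. The old input and the edge $ux$ can be recovered from it, by switching the new bridge with the edge at $\pi$. Hence at most a fraction $4/(pq)$ of $\mathcal I$ has the bridge at $\pi$.

The same argument applies to the in-lists of $V$, and no other list contains the bridge. So the algorithm reveals the bridge with probability at most $1/4$. A run that does not reveal it is the same for both weights of the bridge, and is wrong for at least one of them. The success probability is thus at most $1/4+1/2=3/4$.

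By averaging, this also holds for randomized algorithms and random names. Now truncate a correct algorithm after $pq/16$ queries. It must be cut off with probability at least $0.9-0.75$, so its expected cost is $\Omega(pq)$ on some member of the family.

\textbf{The parameters.} The ratio is $\Omega(pq/n)$. For the first bound, take $p=\lfloor(n-2)/8\rfloor$ and $q=\min\{p,\lfloor m/(2n)\rfloor\}$. For the second, take $p=q=\min\{\lfloor\Delta/3\rfloor,\lfloor(n-2)/8\rfloor\}$. Whenever these choices are not admissible, the claimed bound is a constant and holds trivially.
\end{proof}

\section*{Open problems}

Is there an algorithm that is instance-optimal in time on directed multigraphs? Our search needs the graph to be undirected in Lemma~\ref{lem:blocks}, where a light edge forces its two ends to have similar distances. Short of a linear-time algorithm for directed graphs, one can ask whether every single-source algorithm can be made local, in the sense of Theorem~\ref{thm:local}, with constant overhead. The same question arises for real weights in the comparison-addition model.

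\end{document}
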